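\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\nN}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Short Proof of the Quenched Asymptotics for the Parabolic Anderson Model in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng, Wang and Xu showed that the parabolic Anderson model (PAM) in the hyperbolic space, with a stationary Gaussian potential of finite range, almost surely grows like
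\[
u(t,x)=e^{L^*t^{5/3}+o(t^{5/3})}
\]
for an explicit constant $L^*>0$. We give a short, self-contained proof. The upper bound comes from one Gaussian first moment, computed on selected pieces of the Brownian path. The lower bound comes from rotation invariance and Jensen's inequality. The proof needs only continuity of the potential. For regular potentials it also improves the error term to $O(t^{4/3})$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and main result}

Let $\HH^d$, $d\ge2$, be the hyperbolic space of curvature $-1$, with distance $\rho$ and Laplacian $\Delta$. We are interested in the almost sure growth of the solution to
\begin{equation}\label{eq:PAM}
\partial_tu=\Delta u+\xi\cdot u,\qquad u(0,\cdot)\equiv1 .
\end{equation}
As in \cite{GWX25}, the solution is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
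u(t,x)=\EE_x\big[e^{\int_0^t\xi(W_s)ds}\big],
\end{equation}
where $W$ is the Brownian motion generated by $\Delta$.

\begin{ass}\label{ass:xi}
The potential $\xi$ is a centered Gaussian field on $\HH^d$ with continuous sample functions and covariance $\E[\xi(x)\xi(y)]=\Gamma(\rho(x,y))$. We have $\sigma^2\triangleq\Gamma(0)>0$, and there is $r_0>0$ such that $\Gamma$ vanishes on $(r_0,\infty)$.
\end{ass}

This includes the setting of \cite{GWX25}. There $\Gamma$ is also required to be $C^2$, which yields a continuous version of $\xi$ by Kolmogorov's criterion. The first assertion below is therefore the main theorem of \cite{GWX25}, under a weaker hypothesis.

\begin{thm}\label{thm:Main}
Under Assumption~\ref{ass:xi}, for each $x\in\HH^d$ we have, almost surely,
\begin{equation}\label{eq:Main}
\lim_{t\to\infty}\frac{\log u(t,x)}{t^{5/3}}=L^*\triangleq\sup_{\theta\in[0,1],\,K>0}\Big\{(1-\theta)\sqrt{2(d-1)\sigma^2K}-\frac{K^2}{4\theta}\Big\}.
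\end{equation}
If moreover $\sigma^2-\Gamma(r)=O(r^2)$ as $r\to0$, then almost surely
\begin{equation}\label{eq:Rate}
\log u(t,x)=L^*t^{5/3}+O(t^{4/3}).
\end{equation}
\end{thm}

\begin{rem}
Put $\mu_0\triangleq\sqrt{2(d-1)\sigma^2}$ and substitute $K=y^4/\mu_0^2$ with $y>0$. The expression in braces in \eqref{eq:Main} becomes
\[
y^2-\Big(\theta y^2+\frac{K^2}{4\theta}\Big)\le y^2-Ky=y^2-\frac{y^5}{\mu_0^2},
\]
with equality when $\theta=y^3/(2\mu_0^2)$. The right hand side is largest at $y_*\triangleq(2\mu_0^2/5)^{1/3}$, where this choice gives the admissible value $\theta=1/5$. Hence
\[
L^*=\frac35y_*^2=\frac{3\cdot2^{4/3}}{5^{5/3}}\big((d-1)\sigma^2\big)^{2/3}>0 .
\]
By scaling, we obtain the form of $L^*$ that we shall use:
\begin{equation}\label{eq:Opt}
L^*t^{5/3}=\max_{y>0}\Big\{ty^2-\frac{y^5}{\mu_0^2}\Big\},\qquad\text{attained at }y=y_*t^{1/3}.
\end{equation}
\end{rem}

\begin{rem}
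The law of $\xi$ is invariant under isometries, so it is enough to prove the theorem at a fixed base point $x=o$. The exceptional null set can in fact be taken independent of $x$. Indeed, $\xi$ is locally bounded and does not depend on time, so the parabolic Harnack inequality \cite{AS67} gives $u(t,x)\le M\,u(t+1,y)$ for all $t\ge1$, with $M=M(x,y,\xi)<\infty$. We do not use this below.
\end{rem}

\subsection{Background and motivation}

In the Euclidean space, $\log u$ grows like $t\sqrt{\log t}$ for regular Gaussian potentials \cite{CM95,GKM00}; see \cite{Che14} for singular potentials and \cite{Kon16} for a general account. There the journey of the Brownian motion to a high peak of $\xi$ has no effect at leading order. In $\HH^d$ the journey takes a fifth of the available time and changes the constant. This was discovered in \cite{GWX25}, which contains the only earlier proof of \eqref{eq:Main} that we know. Most of that proof is devoted to showing that the potential met along the journey can be ignored.

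\medskip
\textit{Main novelty.} We deal with the journey by averaging over the potential, so that we never need to know where its intermediate peaks lie. A plain average would be useless, because a path resting in one place until time $t$ contributes about $e^{\sigma^2t^2/2}$ to the first moment. We first delete from the path all the time during which it might be resting. The first moment of what remains gives the sharp constant.

\medskip
\textit{Related works.} The annealed asymptotics for \eqref{eq:PAM} was obtained in \cite{GX25}. For other potentials in non-amenable geometries, see \cite{HKS21} (double-exponential potentials on trees), \cite{GO25} (time-dependent noise on $\HH^d$) and \cite{AAK26} (Poissonian potentials on $\HH^d$). Travel costs also enter at leading order for heavy-tailed potentials on the lattice \cite{HMS08,CCP12}. Estimating a quenched crossing cost by an annealed one is a familiar idea in the study of Lyapunov exponents in nonnegative potentials \cite{Szn98,KMZ11}.

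\subsection{Outline of the proof}

This subsection is informal. We index scales by an integer $n$ and set $R_n=n^4/\mu_0^2$. The highest peak of $\xi$ within distance $R_n$ of $o$ then has height about $n^2$. Compared with sitting on such a peak, a Brownian motion in zero potential is killed at rate $n^2$, and it survives a journey of length $R_n$ with probability about $e^{-nR_n}$. One therefore expects
\[
\log u(t,o)\approx\max_n\{tn^2-nR_n\},
\]
which is \eqref{eq:Opt}. The relevant $n$ is of order $t^{1/3}$, so errors of order $n^4$ are harmless.

\subsubsection{The lower asymptotics}

We let $W$ run until it hits the sphere of radius $R_n$, and we choose the target peak at a distance larger than $r_0$ outside this sphere. The target is then independent of the potential met on the way. By Jensen's inequality, that potential only contributes a centered Gaussian variable of small variance. By rotation invariance, hitting the sphere near the target costs an additional factor $e^{-O(n^4)}$.

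\subsubsection{The upper asymptotics}

Let $h_n\approx n^2$ be an upper bound for $\xi$ in the region visited. Since $\xi-h_n\le0$, deleting any set of times increases $\int(\xi(W_s)-h_n)ds$. We keep about $R_n/n$ time intervals, one for each of the spheres of radii $0,n,2n,\dots$. Each starts when the sphere is first hit, and ends when $W$ has moved by a distance $n$ or one unit of time has passed. These pieces are short and spread out in space, so the integral of $\xi$ over them has variance $O(R_n/n)$ \emph{for every path}. Averaging over $\xi$ thus removes the potential at negligible cost. The killing at rate $h_n$ remains, and yields a factor of about $e^{-n^2}$ per piece, or $e^{-nR_n}$ in total.

\subsection{Comparison with the earlier proof}

From \cite{GWX25} we keep the scenario of travelling to a peak and staying there, the bound on $\max|\xi|$ by Borell's inequality, and the search for a peak in a net of independent sites. We estimate the stay by a Rayleigh--Ritz bound, as is customary in the Euclidean theory; testing the potential against translates of one function follows \cite{Che14}. Applying Jensen's inequality under a modified path measure is a standard device for polymers \cite{Com17}.

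The simplification lies in Propositions~\ref{prop:Travel} and~\ref{prop:Cross}. The former replaces the confinement of $W$ to a tube around a geodesic. With it go the sharp heat kernel bounds, the small-time large deviations, the second variation of energy and the estimates on $\nabla\xi$. The latter replaces the sparsity of local peaks, the two scales of clusters, and the reduction and enumeration of routes through them.

\subsection*{Organisation of the article}

Sections~\ref{sec:BM} and~\ref{sec:Field} contain elementary estimates on $W$ and on $\xi$. The lower and upper bounds are Theorems~\ref{thm:Low} and~\ref{thm:Up}, proved in Sections~\ref{sec:Low} and~\ref{sec:Up}. Together they give Theorem~\ref{thm:Main}.

\subsection*{Notation}

The symbols $\P,\E$ refer to $\xi$, and $\PP_x,\EE_x$ to $W$ started at $x$. We write $B(z,r)$ for an open ball and $Q_r$ for the closed ball of radius $r$ around $o$. Spatial integrals are taken against the Riemannian volume. Constants $c,C>0$ depend only on $d$ and the law of $\xi$, and may change between occurrences. For $r\ge0$ and integers $n\ge2$, set
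\begin{gather*}
R_n\triangleq\frac{n^4}{\mu_0^2},\qquad h_n\triangleq(n+d)^2,\qquad\omega_n\triangleq\max_{0\le r\le2/\sqrt n}\Big(1-\frac{\Gamma(r)}{\sigma^2}\Big),\\
\tau(r)\triangleq\inf\{s\ge0:\rho(W_0,W_s)=r\},\qquad\tau_n\triangleq\tau(R_n).
\end{gather*}
Note that $(d-1)R_n=n^4/(2\sigma^2)$. Since $\Gamma$ is continuous, $\omega_n\to0$. Under the additional hypothesis of \eqref{eq:Rate}, $\omega_n=O(1/n)$. Finally, a standard normal variable $G$ satisfies
\begin{equation}\label{eq:Tail}
\mathrm{Prob}(G\ge y)\ge(2\pi)^{-1/2}e^{-(y+1)^2/2},\qquad y\ge0,
\end{equation}
as one sees by integrating its density over $[y,y+1]$.

\section{Hyperbolic Brownian motion}\label{sec:BM}

We use the following textbook facts (cf.\ \cite{Cha84,Hsu02}).

\begin{itemize}
\item The volume of $Q_r$ is a constant multiple of $\int_0^r(\sinh v)^{d-1}dv$. It is comparable to $r^d$ for $r\le1$ and to $e^{(d-1)r}$ for $r\ge1$.
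\item The process $W$ is strong Markov, is invariant under isometries, does not explode, and leaves every ball in finite time. Under $\PP_o$ there is a standard real Brownian motion $\beta$ such that
\begin{equation}\label{eq:Radial}
\rho(o,W_t)=\sqrt2\,\beta_t+(d-1)\int_0^t\coth\rho(o,W_s)\,ds .
\end{equation}
\item The transition density $p^D(s,x,y)$ of $W$ killed on leaving a ball $D$ is continuous and strictly positive on $(0,\infty)\times D\times D$. For bounded continuous $V$, the self-adjoint operator $H=\Delta+V$ on $L^2(D)$ with Dirichlet boundary condition has quadratic form $\int(V\varphi^2-|\nabla\varphi|^2)$ on $H_0^1(D)$, and
\begin{equation}\label{eq:FKD}
e^{sH}\varphi(y)=\EE_y\big[e^{\int_0^sV(W_v)dv}\varphi(W_s);\ W([0,s])\subset D\big].
\end{equation}
\end{itemize}

\begin{lem}\label{lem:Exit}
Let $n\ge2$ and $T_n\triangleq R_n/(2n)$. Then, for every $x\in\HH^d$,
\begin{align}
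\PP_o(\tau_n\le T_n)&\ge e^{-nR_n/2-Cn^4},\label{eq:ExitLow}\\
\EE_x\big[e^{-h_n(\tau(n)\wedge1)}\big]&\le e^{-n^2+2n}.\label{eq:ExitUp}
\end{align}
\end{lem}

\begin{proof}
The drift in \eqref{eq:Radial} is positive, so $\tau_n\le T_n$ whenever $\sqrt2\beta_{T_n}\ge R_n$. Now \eqref{eq:ExitLow} follows from \eqref{eq:Tail} with $y=R_n/\sqrt{2T_n}=\sqrt{nR_n}$.

The smooth function $g=\cosh\rho(x,\cdot)$ satisfies $\Delta g=d\cdot g$ and $|\nabla g|^2=g^2-1$. Therefore
\[
\Delta(g^n)=ng^{n-1}\Delta g+n(n-1)g^{n-2}|\nabla g|^2\le n(n+d-1)g^n\le h_ng^n .
\]
Thus $e^{-h_ns}g(W_s)^n$, stopped at $\tau(n)$, is a bounded supermartingale starting from $1$. It follows that $\EE_x[e^{-h_n\tau(n)}]\le(\cosh n)^{-n}\le2^ne^{-n^2}$. The left hand side of \eqref{eq:ExitUp} is then at most $e^{-h_n}+2^ne^{-n^2}\le e^{-n^2+2n}$.
\end{proof}

\section{Almost sure behaviour of the potential}\label{sec:Field}

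\subsection{Sample function growth}

Borell's inequality \cite[Theorem~2.1.1]{AT07}, applied to $\xi$ and $-\xi$ on $Q_1$, states that $a\triangleq\E\max_{Q_1}\xi$ is finite and that
\[
\P\big(\max_{Q_1}|\xi|>a+y\big)\le2e^{-y^2/(2\sigma^2)},\qquad y>0 .
\]

\begin{lem}\label{lem:Growth}
Almost surely, $|\xi|\le h_n$ on $Q_{R_{n+1}}$ for all large $n$.
\end{lem}

\begin{proof}
Take a maximal subset of $Q_{R_{n+1}}$ with mutual distances larger than $1$. The closed unit balls around its points cover $Q_{R_{n+1}}$. The balls of radius $1/2$ are disjoint, so there are at most $Ce^{(d-1)R_{n+1}}$ points. For large $n$ we have $h_n-a\ge(n+1)^2+n$, and so
\[
\P\big(\max_{Q_{R_{n+1}}}|\xi|>h_n\big)\le C\exp\Big(\frac{(n+1)^4-((n+1)^2+n)^2}{2\sigma^2}\Big)\le Ce^{-n^3/\sigma^2}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{A peak outside the ball}

Put $\ell\triangleq r_0+2$. Fix a maximal subset $\nN_n$ of the sphere $\partial Q_{R_n+\ell}$ with mutual distances larger than $\ell$. The closed balls of radius $2\ell$ around its points cover the shell $\{R_n\le\rho(o,\cdot)\le R_n+\ell\}$. The unit balls around them lie in $Q_{R_n+2\ell}$, and are at distance more than $r_0$ from each other and from $Q_{R_n}$. Comparing volumes gives
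\begin{equation}\label{eq:Net}
c\,e^{n^4/(2\sigma^2)}\le|\nN_n|\le C\,e^{n^4/(2\sigma^2)}.
\end{equation}

For $z\in\nN_n$, let $\varphi_z$ be the positive multiple of $(n^{-1/2}-\rho(z,\cdot))_+$ with $\int\varphi_z^2=1$. It is Lipschitz and supported in $B(z,1)$. The square of the normalising factor is comparable to $n^{1+d/2}$, so
\begin{equation}\label{eq:Test}
\|\varphi_z\|_\infty^2\le Cn^{d/2},\qquad\int|\nabla\varphi_z|^2\le Cn .
\end{equation}
The Gaussian variables $X_z\triangleq\int\xi\varphi_z^2$, $z\in\nN_n$, are centered and identically distributed. By the finite range of $\Gamma$, they are independent of each other and, jointly, of $\xi|_{Q_{R_n}}$. Let $z_n$ be the point of $\nN_n$ maximising $X_z$, with ties broken by a fixed ordering. Then
\begin{equation}\label{eq:Indep}
z_n\text{ is independent of }\xi|_{Q_{R_n}}.
\end{equation}

\begin{lem}\label{lem:Peak}
Almost surely, $X_{z_n}\ge(1-\omega_n)(n^2-n)$ for all large $n$.
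\end{lem}

\begin{proof}
Let $n$ be so large that $\omega_n<1$. The support of $\varphi_z$ has diameter $2/\sqrt n$, so $\E X_z^2\ge(1-\omega_n)\sigma^2\ge(1-\omega_n)^2\sigma^2$. By \eqref{eq:Tail},
\[
p_n\triangleq\P\big(X_z\ge(1-\omega_n)(n^2-n)\big)\ge c\exp\Big(-\frac{(n^2-n+\sigma)^2}{2\sigma^2}\Big).
\]
Together with \eqref{eq:Net}, this gives $|\nN_n|p_n\ge e^{cn^3}$ for large $n$. The asserted inequality fails with probability $(1-p_n)^{|\nN_n|}\le\exp(-e^{cn^3})$, which is summable.
\end{proof}

\section{The lower asymptotics}\label{sec:Low}

\begin{thm}\label{thm:Low}
Almost surely, for all large $t$ and with $n=\lfloor y_*t^{1/3}\rfloor$,
\[
\log u(t,o)\ge L^*t^{5/3}-Ct^{4/3}-C\omega_nt^{5/3}.
\]
\end{thm}

The last term is always $o(t^{5/3})$, and it is $O(t^{4/3})$ when $\omega_n=O(1/n)$. This gives the lower bounds in both \eqref{eq:Main} and \eqref{eq:Rate}.

\subsection{Proof of Theorem~\ref{thm:Low}}

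For $z\in\nN_n$, define
\[
A_z\triangleq\{\tau_n\le T_n,\ \rho(W_{\tau_n},z)\le2\ell\},\qquad\lambda_n\triangleq(1-\omega_n)(n^2-n)-\int|\nabla\varphi_z|^2 .
\]
The number $\lambda_n$ does not depend on $z$. By \eqref{eq:Test}, for large $n$,
\begin{equation}\label{eq:Lambda}
0\le n^2-n^2\omega_n-Cn\le\lambda_n\le n^2 .
\end{equation}
We need one estimate for the journey and one for the stay.

\begin{prop}\label{prop:Travel}
Almost surely, for all large $n$,
\[
\EE_o\big[e^{\int_0^{\tau_n}\xi(W_s)ds};\,A_{z_n}\big]\ge e^{-nR_n/2-Cn^4}.
\]
\end{prop}

\begin{prop}\label{prop:Stay}
Almost surely, for all large $n$, we have $u(s,x)\ge e^{s\lambda_n-Cn^2}$ whenever $s\ge1$ and $\rho(x,z_n)\le2\ell$.
\end{prop}

Take these for granted and let $n=\lfloor y_*t^{1/3}\rfloor$ with $t$ large. Then $T_n=n^3/(2\mu_0^2)\le t/5$, so $t-\tau_n\ge t-T_n\ge1$ on $A_{z_n}$. The strong Markov property gives
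\[
u(t,o)\ge\EE_o\big[e^{\int_0^{\tau_n}\xi(W_s)ds}\,u(t-\tau_n,W_{\tau_n});\,A_{z_n}\big]\ge e^{(t-T_n)\lambda_n-nR_n/2-Cn^4}.
\]
By \eqref{eq:Lambda}, $T_n\lambda_n\le nR_n/2$. Hence
\[
\log u(t,o)\ge tn^2-\frac{n^5}{\mu_0^2}-tn^2\omega_n-C(tn+n^4).
\]
By \eqref{eq:Opt} and the choice of $n$, the first two terms add up to at least $L^*t^{5/3}-2y_*t^{4/3}$. This proves Theorem~\ref{thm:Low}.

\subsection{Reaching the peak -- proof of Proposition~\ref{prop:Travel}}

The events $A_z$, $z\in\nN_n$, cover $\{\tau_n\le T_n\}$. They all have the same probability, by invariance under rotations about $o$. Hence \eqref{eq:ExitLow} and \eqref{eq:Net} give
\[
\PP_o(A_z)\ge\frac{\PP_o(\tau_n\le T_n)}{|\nN_n|}\ge e^{-nR_n/2-Cn^4}.
\]
By Jensen's inequality,
\[
\EE_o\big[e^{\int_0^{\tau_n}\xi(W_s)ds};\,A_z\big]\ge\PP_o(A_z)\,e^{Y_z},\qquad Y_z\triangleq\EE_o\Big[\int_0^{\tau_n}\xi(W_s)ds\,\Big|\,A_z\Big].
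\]
For fixed $z$, the variable $Y_z$ is the integral of $\xi$ against a deterministic measure on $Q_{R_n}$ of total mass at most $T_n$. So $\E Y_z^2\le\sigma^2T_n^2\le Cn^6$. By \eqref{eq:Indep} and Chebyshev's inequality,
\[
\P(Y_{z_n}<-n^4)=\sum_{z\in\nN_n}\P(z_n=z)\,\P(Y_z<-n^4)\le Cn^{-2}.
\]
By the Borel--Cantelli lemma, almost surely $Y_{z_n}\ge-n^4$ for all large $n$. \qed

\subsection{Staying at the peak -- proof of Proposition~\ref{prop:Stay}}

Write $\varphi=\varphi_{z_n}$ and $D=B(z_n,3\ell)$, and let $H$ be the Dirichlet operator $\Delta+\xi$ on $D$. Apply Jensen's inequality to the spectral measure of $H$ at the unit vector $\varphi$. With Lemma~\ref{lem:Peak}, we get for all $v\ge0$
\[
\langle\varphi,e^{vH}\varphi\rangle\ge\exp\Big(v\Big(X_{z_n}-\int|\nabla\varphi|^2\Big)\Big)\ge e^{v\lambda_n}.
\]
On the other hand, \eqref{eq:FKD} shows that $e^{vH}\varphi\le\|\varphi\|_\infty u(v,\cdot)$. In view of \eqref{eq:Test}, it follows that
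\[
\int_{B(z_n,1)}u(v,y)\,dy\ge c\,n^{-d/2}e^{v\lambda_n}.
\]

For large $n$ we have $D\subset Q_{R_{n+1}}$, so $\xi\ge-h_n$ on $D$ by Lemma~\ref{lem:Growth}. By positivity and compactness, $p^D(1,x,y)\ge c$ for all $x,y$ within distance $2\ell$ of $z_n$. By homogeneity, this $c$ does not depend on $z_n$. The Markov property at time $1$ now gives
\[
u(s,x)\ge e^{-h_n}\int_Dp^D(1,x,y)\,u(s-1,y)\,dy\ge c\,n^{-d/2}e^{-h_n+(s-1)\lambda_n}\ge e^{s\lambda_n-Cn^2}.
\]
This proves the proposition. \qed

\section{The matching upper asymptotics}\label{sec:Up}

\begin{thm}\label{thm:Up}
Almost surely, $\log u(t,o)\le L^*t^{5/3}+Ct^{4/3}$ for all large $t$.
\end{thm}

\subsection{The main estimate on crossings}

\begin{prop}\label{prop:Cross}
Almost surely, for all large $n$,
\[
\EE_o\Big[\exp\int_0^{\tau_n}\big(\xi(W_s)-h_n\big)ds\Big]\le e^{-nR_n+Cn^4}.
\]
\end{prop}

\begin{proof}
Let $n>r_0$ and $m\triangleq\lfloor R_n/n\rfloor$. Define the stopping times
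\[
a_k\triangleq\tau(kn),\qquad b_k\triangleq(a_k+1)\wedge\inf\{s\ge a_k:\rho(W_{a_k},W_s)=n\}.
\]
The triangle inequality gives $\rho(W_{a_k},W_{a_{k+1}})\ge n$, so $b_k\le a_{k+1}$. The intervals $I_k\triangleq[a_k,b_k)$, $0\le k<m$, are therefore disjoint and contained in $[0,\tau_n]$. Call their union $I$ and its length $|I|$; these depend on $W$ only. By Lemma~\ref{lem:Growth}, almost surely $\xi-h_n\le0$ on $Q_{R_n}$ for all large $n$. For such $n$, the expectation in the statement is at most
\[
Z_n\triangleq\EE_o\Big[\exp\int_I\big(\xi(W_s)-h_n\big)ds\Big].
\]

We now compute the unconditioned mean of $Z_n$. Fix the path $W$. For $s\in I_k$ we have $|\rho(o,W_s)-kn|\le n$. So if $s\in I_j$ and $s'\in I_k$ with $|j-k|\ge3$, then $\rho(W_s,W_{s'})\ge n>r_0$. At most $5m$ pairs $(j,k)$ remain, and each interval has length at most $1$. The centered Gaussian variable $\int_I\xi(W_s)ds$ therefore has variance
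\[
\int_I\int_I\Gamma\big(\rho(W_s,W_{s'})\big)\,ds\,ds'\le5\sigma^2m .
\]
Use Fubini's theorem, and then the strong Markov property at $a_{m-1},\dots,a_0$ together with \eqref{eq:ExitUp}. This yields
\[
\E Z_n\le e^{5\sigma^2m/2}\,\EE_o\big[e^{-h_n|I|}\big]=e^{5\sigma^2m/2}\,\EE_o\Big[\prod_{k=0}^{m-1}e^{-h_n(b_k-a_k)}\Big]\le e^{m(-n^2+2n+5\sigma^2/2)}.
\]
Since $R_n-n\le mn\le R_n$, we obtain $\E Z_n\le e^{-nR_n+Cn^4}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Z_n\le e^n\,\E Z_n$ for all large $n$. The proposition follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:Up}}

Fix a realisation of $\xi$ and an integer $N$ such that the conclusions of Lemma~\ref{lem:Growth} and Proposition~\ref{prop:Cross} hold for all $n\ge N$. On the event $\{\tau_n\le t<\tau_{n+1}\}$, the path stays in $Q_{R_{n+1}}$ up to time $t$. For $n\ge N$ we have $\xi\le h_n$ there, and so
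\[
\int_0^t\xi(W_s)ds\le th_n+\int_0^{\tau_n}\big(\xi(W_s)-h_n\big)ds .
\]
Since $\tau_n\to\infty$, these events and $\{t<\tau_N\}$ exhaust all possibilities. Proposition~\ref{prop:Cross} thus gives
\[
u(t,o)\le e^{th_N}+\sum_{n\ge N}\exp\Big(t(n+d)^2-\frac{n^5}{\mu_0^2}+Cn^4\Big).
\]
Let $t$ be large, and split the sum at $n_t\triangleq(16\mu_0^2t)^{1/3}$. For $n\le n_t$, the exponent is at most $L^*t^{5/3}+Ct^{4/3}$ by \eqref{eq:Opt}. For $n>n_t$, both $t(n+d)^2\le4tn^2$ and $Cn^4$ are at most $n^5/(4\mu_0^2)$, so the exponent is at most $-n^5/(2\mu_0^2)$. Hence
\[
u(t,o)\le e^{th_N}+n_t\,e^{L^*t^{5/3}+Ct^{4/3}}+C .
\]
This proves Theorem~\ref{thm:Up}, and with it Theorem~\ref{thm:Main}. \qed

\end{document}
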